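# Short proofs of Reznichenko's theorems on almost paratopological groups and Mal'tsev operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reznichenko proved that a compact almost paratopological group is a topological group. He also proved that a regular Σ-space of countable extent with a separately continuous Mal'tsev operation is ω-cellular. We derive both theorems from one two-line lemma on symmetric relations with open sections. The first proof uses neither Ellis's theorem nor any other joint continuity theorem, and it needs no Baire category, quotient group or auxiliary topology. The second proof is direct and uses no ω₁-sequences. It also gives the countable chain condition with no separation axioms.

## 1. Introduction

### Definitions

No separation axiom is assumed unless stated. Regular spaces are $T_1$, and neighbourhoods are open.

A group with a topology is *semitopological* if all left and right translations are continuous. It is *quasitopological* if inversion is continuous as well. A semitopological group $G$ is *almost paratopological* if, whenever $e\notin\overline{\{g\}}$, there is a neighbourhood $V$ of $e$ with $g\notin V^2$.

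A *Mal'tsev operation* on $X$ is a map $M\colon X^3\to X$ with
$$M(x,y,y)=M(y,y,x)=x .$$
A space is *ω-cellular* if every family $\lambda$ of $G_\delta$-sets has a countable subfamily whose union is dense in $\bigcup\lambda$. It is *ccc* if every disjoint family of nonempty open sets is countable.

A set $N\subset X$ is *locally finite* if every point of $X$ has a neighbourhood meeting $N$ in a finite set. We say that $X$ has *countable extent* if all such sets are countable. In a $T_1$ space the locally finite sets are exactly the closed discrete sets, so there this is the usual definition.

We call $X$ a *Σ-space* if it has a σ-locally finite family $\mathcal S$ and a cover $\mathcal C$ by countably compact sets such that, whenever $C\in\mathcal C$ and $O\supset C$ is open, some $S\in\mathcal S$ satisfies $C\subset S\subset O$. The usual definition, used in [R23], also requires the members of $\mathcal C$ to be closed. We do not need this.

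### The theorems

The paper [R23] has two main results, its Theorems 6 and 7. We prove both in full.

**Theorem A.** *Every compact almost paratopological group is a topological group.*

**Theorem B.** *Let $X$ be a Σ-space of countable extent with a separately continuous Mal'tsev operation. Then $X$ is ccc. If $X$ is regular, then $X$ is ω-cellular.*

In [R23], Theorem B is stated only for regular spaces, with the members of $\mathcal C$ closed. Its consequences for groups are recovered in Section 5.

### Previously known proofs

**Theorem A.** The proof in [R23] has four stages.

1. It passes to a $T_1$ quotient group, using the Arhangel'skii–Motorov theorem.
2. It symmetrizes the topology and embeds the resulting group as a closed subspace of the square.
3. It applies to this group Ellis's theorem [E], which says that a locally compact Hausdorff semitopological group is topological.
4. It deduces by a nowhere-density argument that the quotient is Hausdorff, and applies Ellis's theorem again.

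The only later proof I know is that of the extension by Lin and Qi [LQ, §3]. It follows the same plan and also uses Ellis's theorem twice.

That citation carries real weight, because Theorem A contains Ellis's theorem for compact Hausdorff quasitopological groups. The usual modern proofs of Ellis's theorem go through Namioka's theorem [N], or through topological games and quasicontinuity [KKM]. See [R26] for a current account.

**Theorem B.** This result descends from Tkachenko's theorem that σ-compact topological groups are ccc [T] and from Uspenskij's work on continuous Mal'tsev operations [U]. Reznichenko and Uspenskij [RU] treated separately continuous operations on Tychonoff spaces that are Lindelöf Σ or countably compact.

To reach regular spaces, [R23] introduces a reflection property $(U_s)$ for ω₁-sequences of points and of countable families of closed sets. It proves $(U_s)$ by a recursion on countable ordinals. It then applies $(U_s)$ to a supposed counterexample of length ω₁, using a doubly indexed family of maps and an interchange of limits. Lin and Qi [LQ, §4] use a similar auxiliary property for groups and higher cardinals.

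### What is new

The contribution is the two proofs. Apart from elementary topology and Zorn's lemma, they quote nothing.

* For Theorem A, one finite subcover gives both continuity of inversion and small closed neighbourhoods. A short recursion then gives joint continuity. Everything takes place in the given group with its given topology, and none of the four stages above is needed.
* For Theorem B, the required countable subfamily is built directly from maximal independent sets. The property $(U_s)$, the ω₁-sequences and the families of closed sets disappear. Lemma 1 takes the place of the interchange of limits.

As a by-product, Corollary 3 answers several cases of [R23, Question 1].

Some ingredients are inherited. Lemma 1 is a form of the folklore argument on separated sets, familiar from metric spaces and star covering properties. In Section 3, the minimal closed set reproves Motorov's observation that point closures in a compact homogeneous space are minimal, and the sets $\overline{V^{-1}}$ already appear in [R23, Proposition 5]. In Section 4, the idea of closing off along a countable family $\mathcal S$ and the final use of $x=M(x,y,y)$ come from the earlier proofs [U, RU, R23].

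## 2. The lemma

Let $\sim$ be a reflexive symmetric relation on $X$. A subset of $X$ is *independent* if no two distinct points of it are related.

**Lemma 1.** *If all the sets $B(x)=\{y\in X: y\sim x\}$ are open, then every independent set $N$ is locally finite.*

*Proof.* Let $x\in X$. Either the neighbourhood $B(x)$ of $x$ misses $N$, or $x\sim a$ for some $a\in N$. In the second case $B(a)$ is a neighbourhood of $x$ that meets $N$ only in $a$. ∎

## 3. Proof of Theorem A

Let $G$ be a compact almost paratopological group, and let $O$ be any neighbourhood of $e$.

**Step 1.** *There is a neighbourhood $U=U^{-1}$ of $e$ with $\overline U\subset O$.*

By compactness and Zorn's lemma, $G$ has a minimal nonempty closed subset. Translating it so that it contains $e$, we see that $\overline{\{e\}}$ is minimal.

Let $g\notin O$. Then $e\notin\overline{\{g\}}$, so minimality gives $g\notin\overline{\{e\}}$. Translating by $g^{-1}$ gives $e\notin\overline{\{g^{-1}\}}$. Hence $g^{-1}\notin V_g^2$ for some neighbourhood $V_g$ of $e$. Equivalently,
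$$gV_g\cap V_g^{-1}=\varnothing .$$

Cover the compact set $G\setminus O$ by finitely many of the open sets $gV_g$, and let $V$ be the intersection of the corresponding sets $V_g$. Each set of this cover misses $V^{-1}$, so
$$\overline{V^{-1}}\subset O .$$

Since $O$ was arbitrary, inversion is continuous at $e$. It is then continuous at every point $a$, because $x^{-1}=a^{-1}(xa^{-1})^{-1}$. So $U=V\cap V^{-1}$ is open, and it has the required properties.

**Step 2.** *There is a nonempty open set $P$ with $PP^{-1}\subset\overline U$.*

Suppose not, and put $P_0=G$. Given a nonempty open set $P_n$, choose $x_n\in P_n$ with $P_nx_n^{-1}\not\subset\overline U$. Then
$$P_{n+1}=P_n\setminus\overline U x_n$$
is again nonempty and open.

For $m>n$ we have $x_m\in P_{n+1}$, so $x_mx_n^{-1}\notin U$. Thus the points $x_n$ are distinct, and they form an independent set for the relation
$$y\sim x\iff yx^{-1}\in U .$$
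This relation is reflexive and symmetric, and $B(x)=Ux$ is open. By Lemma 1, the compact space $G$ has an infinite locally finite subset. This is impossible.

**Conclusion.** Take $p\in P$. Then $Q=Pp^{-1}$ is a neighbourhood of $e$, and $QQ^{-1}=PP^{-1}\subset O$. Hence
$$(aQ)(bQ)^{-1}\subset aOb^{-1}\qquad\text{for all }a,b\in G.$$
Every neighbourhood of $ab^{-1}$ has the form $aOb^{-1}$ for some neighbourhood $O$ of $e$. So the map $(a,b)\mapsto ab^{-1}$ is continuous, and $G$ is a topological group. ∎

## 4. Proof of Theorem B

We first put the definition of a Σ-space into its standard sequential form. The proof is included for completeness.

**Lemma 2.** *A Σ-space $X$ of countable extent has a countable family $\mathcal S$ with the following property. For each $x\in X$ there are sets $S_0,S_1,\ldots\in\mathcal S$ containing $x$ such that every sequence of points $y_k\in S_k$ has a cluster point.*

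*Proof.* Every locally finite family in $X$ is countable. Indeed, if we choose a point from each nonempty member, the chosen points form a locally finite set, and each is chosen only finitely often. So the family $\mathcal S$ in the definition of a Σ-space is countable. Close it under finite intersections.

Let $x\in C\in\mathcal C$. List the members of $\mathcal S$ containing $C$ as $T_0,T_1,\ldots$, allowing repetitions, and put $S_k=T_0\cap\dots\cap T_k$.

Suppose a sequence $y_k\in S_k$ has no cluster point. Then the increasing open sets $O_m=X\setminus\overline{\{y_k:k\ge m\}}$ cover $X$, so some $O_m$ contains $C$. Hence $S_k\subset O_m$ for all large $k$. But $y_k\notin O_m$ for $k\ge m$, a contradiction. ∎

Now let $X$ be as in Theorem B, with Mal'tsev operation $M$, and take $\mathcal S$ from Lemma 2. Both assertions of the theorem follow from the next statement.

**Claim.** *Let $A\subset X$. For $a\in A$ and $n\in\omega$ let $U_{a,n}$ be a neighbourhood of $a$, and put $K_a=\bigcap_n\overline{U_{a,n}}$. Then there is a countable set $D\subset A$ with*
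$$A\subset\overline{\bigcup_{d\in D}K_d}.$$

*Proof.* For a finite, possibly empty, set $F\subset A\times\omega$, define
$$x\sim_F y\iff M(x,y,a)\in U_{a,n}\ \text{ and }\ M(y,x,a)\in U_{a,n}\quad\text{for all }(a,n)\in F .$$
This relation on $X$ is symmetric. It is reflexive because $M(x,x,a)=a$. Its sets $B(x)$ are open by separate continuity.

For $S\in\mathcal S$, choose a maximal $\sim_F$-independent subset $N(S,F)$ of $A\cap S$. It is countable by Lemma 1. By maximality, every point of $A\cap S$ is $\sim_F$-related to a point of $N(S,F)$.

Take a countable set $D\subset A$ such that
$$N(S,F)\subset D\quad\text{for all }S\in\mathcal S\text{ and all finite }F\subset D\times\omega .$$
Explicitly, let $D_0=\varnothing$, obtain $D_{j+1}$ from $D_j$ by adding the countably many sets $N(S,F)$ with $F\subset D_j\times\omega$, and put $D=\bigcup_jD_j$.

Fix $x\in A$. Take sets $S_k\ni x$ from Lemma 2, and finite sets $F_0\subset F_1\subset\cdots$ with union $D\times\omega$. Choose
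$$y_k\in N(S_k,F_k)\subset D\cap S_k\quad\text{with}\quad x\sim_{F_k}y_k .$$
The sequence $(y_k)$ has a cluster point $y$, and $y\in\overline D$.

For each $(d,n)\in D\times\omega$ we have $M(x,y_k,d)\in U_{d,n}$ for all large $k$. Continuity in the second variable gives $M(x,y,d)\in\overline{U_{d,n}}$. Thus $M(x,y,d)\in K_d$ for every $d\in D$. Since $y\in\overline D$, continuity in the third variable gives
$$x=M(x,y,y)\in\overline{\{M(x,y,d):d\in D\}}\subset\overline{\bigcup_{d\in D}K_d}.$$
This proves the Claim. ∎

To finish the proof of Theorem B, let $\lambda$ be a family of subsets of $X$. Put $A=\bigcup\lambda$, and for each $a\in A$ choose $L_a\in\lambda$ containing $a$.

Suppose $X$ is regular and the members of $\lambda$ are $G_\delta$-sets. Write $L_a=\bigcap_nO_{a,n}$ with $O_{a,n}$ open, and choose neighbourhoods $U_{a,n}$ of $a$ with $\overline{U_{a,n}}\subset O_{a,n}$. Then $K_a\subset L_a$. By the Claim, $\bigcup_{d\in D}L_d$ is dense in $A$. So $X$ is ω-cellular.

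Now assume no separation axiom, and let $\lambda$ be a disjoint family of nonempty open sets. Take $U_{a,n}=L_a$, so that $K_a=\overline{L_a}$. Again the Claim shows that $\bigcup_{d\in D}L_d$ is dense in $A$. Every member of $\lambda$ therefore meets, and so equals, some $L_d$ with $d\in D$. So $X$ is ccc. ∎

## 5. Consequences for groups

On a quasitopological group the Mal'tsev operation $xy^{-1}z$ is separately continuous. So Theorem B applies to every quasitopological group that is a Σ-space of countable extent. This gives [R23, Theorem 8].

A space is *σ-countably compact* if it is a countable union of countably compact subspaces, not necessarily closed.

**Corollary 3.** *A σ-countably compact space with a separately continuous Mal'tsev operation is ccc, and it is ω-cellular if it is regular. In particular, this holds for σ-countably compact quasitopological groups.*

*Proof.* Take both $\mathcal S$ and $\mathcal C$ to be a countable cover by countably compact sets. This shows that the space is a Σ-space in our sense. A locally finite set meets each countably compact subspace in a finite set, so the extent is countable. Apply Theorem B. ∎

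For quasitopological groups, this answers the ccc versions of items (1), (3) and (4) of [R23, Question 1]. It also answers the ω-cellularity version of item (1) for regular quasitopological groups.

Finally we recover [R23, Theorems 9 and 10]. The reduction is Reznichenko's.

**Corollary 4.** *Let $G$ be a $T_1$ almost paratopological group such that $G^2$ is a Σ-space of countable extent. Then $G$ is ccc, and it is ω-cellular if it is regular.*

*Proof.* Let $X=\{(g,g^{-1}):g\in G\}\subset G^2$. If $(a,b)\notin X$, then $a^{-1}b^{-1}\ne e$. Since $G$ is $T_1$ and almost paratopological, $a^{-1}b^{-1}\notin V^2$ for some neighbourhood $V$ of $e$. Then $aV\times Vb$ misses $X$.

Thus $X$ is closed in $G^2$. It therefore has countable extent, and it is a Σ-space, as one sees by intersecting the members of $\mathcal S$ and $\mathcal C$ with $X$. It is regular if $G$ is. The formula
$$M\big((a,a'),(b,b'),(c,c')\big)=(ab'c,\;c'ba')$$
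defines a separately continuous Mal'tsev operation on $X$, so Theorem B applies to $X$. The first projection maps $X$ continuously onto $G$. Both ccc and ω-cellularity pass to continuous images. ∎

The hypothesis on $G^2$ holds if $G$ is σ-compact or is a regular Lindelöf Σ-space, since both classes are closed under finite products (for the latter see [AT, §5.3]). In particular, every σ-compact $T_1$ almost paratopological group is ccc.

## References

[AT] A. Arhangel'skii and M. Tkachenko, *Topological Groups and Related Structures*, Atlantis Press, 2008.

[E] R. Ellis, Locally compact transformation groups, *Duke Math. J.* 24 (1957), 119–125.

[KKM] P. S. Kenderov, I. S. Kortezov and W. B. Moors, Topological games and topological groups, *Topology Appl.* 109 (2001), 157–165.

[LQ] F. Lin and X. Qi, Some generalized metric properties of $n$-semitopological groups, arXiv:2406.06927 (2024).

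[N] I. Namioka, Separate continuity and joint continuity, *Pacific J. Math.* 51 (1974), 515–531.

[R23] E. Reznichenko, Almost paratopological groups, arXiv:2306.06241 (2023).

[R26] E. Reznichenko, Separately continuous maps into regular spaces and continuity of operations in separable semitopological groups, arXiv:2611.04891 (2026).

[RU] E. A. Reznichenko and V. V. Uspenskij, Pseudocompact Mal'tsev spaces, *Topology Appl.* 86 (1998), 83–104.

[T] M. G. Tkachenko, On the Souslin property in free topological groups over compacta, *Mat. Zametki* 34 (1983), 601–607.

[U] V. V. Uspenskij, The Mal'tsev operation on countably compact spaces, *Comment. Math. Univ. Carolin.* 30 (1989), 395–402.
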